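\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{case}{Case}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Orbit Spaces of Flows]{Orbit Spaces of Flows: Fibrations and Wild Fundamental Groups}
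\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth vector fields whose orbit space quotient map is a Serre fibration.
They include the gradients of Morse functions, which answers a question of Calcut and Gompf.
They also include the gradients of real analytic functions and of functions with arbitrary isolated critical points, whose orbit spaces we show to be locally contractible.
We then disprove the conjecture of Calcut and Gompf that every orbit space is semilocally simply-connected.
It fails for a smooth gradient field on every manifold of dimension at least two, and for a polynomial vector field on $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Collapsing each orbit of a smooth vector field $v$ on a manifold $M$ to a point produces an orbit space $X$ and a quotient map $q:M\to X$. How much of the homotopy theory of $X$ is governed by $M$? Prompted by a problem of Arnol'd on polynomial vector fields~\cite{arnold}, Calcut, Gompf, and McCarthy proved that $q$ is surjective on fundamental groups whenever $X$ is semilocally simply-connected~\cite{cgm}. Gompf later showed that this is far from determining $X$, even when $X$ is a manifold~\cite{gompf}.

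In~\cite{cg}, Calcut and Gompf treated generalized gradient fields of Morse functions. They proved that $X$ is locally contractible, that $q$ is a weak homotopy equivalence, and that paths lift with prescribed endpoints. They asked whether $q$ is a Serre fibration, and whether $X$ is contractible when $M=\R^n$. For an arbitrary smooth vector field, they conjectured that $X$ is semilocally simply-connected~\cite[Conj.~4.5]{cg}. They also asked whether $q$ is always surjective on fundamental groups, and whether paths always lift up to homotopy~\cite[Exs.~4.4 and~4.6]{cg}. The present paper settles all of these problems.

The relevant condition is dynamical. Call $v$ \emph{non-returning} if an orbit segment that begins and ends close to a point must stay close to that point. Theorems~\ref{lifting} and~\ref{converse} show that, for every smooth vector field on a connected manifold,
\[
 q\text{ is a Serre fibration}\iff v\text{ is non-returning or }q\text{ is a circle bundle.}
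\]
In the non-returning case $q$ is a weak homotopy equivalence, and every map from a perfectly normal space to $X$ lifts, with the lift prescribed on any closed subset. No larger class of spaces will do (Remark~\ref{optimal}).

Theorem~\ref{loc_contr} extends the local contractibility in~\cite[Thm.~3.1]{cg} to degenerate zeros. Both it and the lifting theorem apply to gradients of functions with isolated critical points of any kind, of Morse--Bott functions, and of all real analytic functions (Corollary~\ref{gradients}). We do not extend the further assertion in~\cite[Thm.~3.1]{cg} that certain saturated neighborhoods are Euclidean spaces.

Without any hypothesis, even the weakest of these conclusions fail. Theorem~\ref{wild} gives orbit spaces that are not semilocally simply-connected and have uncountable first homology. For these, $q$ is not surjective on fundamental groups and paths do not lift up to homotopy. Such examples occur among smooth gradient fields on every Riemannian manifold of dimension at least $2$, in every homotopy class of nowhere zero fields in dimension at least $3$, and among polynomial fields on $\R^m$ for $m\geq3$. Finally, Example~\ref{hat} exhibits a quartic Morse function on $\R^m$, $m\geq 2$, whose gradient has a non-contractible orbit space.

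Rainer decided when the orbit projection of a \emph{proper} Lie group action is a fibration~\cite{rainer}, and Meigniez gave criteria for a submersion to be one~\cite{meigniez}. A flow with a zero is not proper, and its orbit space is usually not Hausdorff. Kirwan and Nanda recently recovered the homotopy type of $M$ from an analytic gradient flow by a different construction, based on isolating blocks~\cite{kn}.

Several of our tools have classical models. The non-returning condition imitates strong causality in Lorentzian geometry~\cite{he}. Our lifting formula adapts Dugundji's extension formula~\cite{dugundji}, and it replaces the use of Michael's selection theorem in~\cite{cg}. The retraction in Theorem~\ref{loc_contr} is in essence that of {\L}ojasiewicz~\cite{loj84}, and the homotopies along closure relations come from Stong's theory of finite spaces~\cite{stong}. Quotient maps with connected fibers that create uncountable fundamental groups were known outside dynamics (see~\cite[\S2]{cgm}). Our invariant is modeled on the first homology of the harmonic archipelago~\cite{kr}.

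Section~\ref{definitions} fixes terminology and gives criteria for our hypotheses. Section~\ref{main_results} contains the theorems and their proofs. Section~\ref{examples} gives limiting examples and some open questions.

\section{Definitions and Preliminaries}\label{definitions}

Let $M$ be a connected, Hausdorff, second countable smooth manifold of dimension $m\geq1$ without boundary, with a Riemannian distance $d$. Let $v$ be a smooth vector field on $M$ with zero set $Z$. All maps are continuous. Our hypotheses and conclusions depend only on the oriented orbits of $v$. After multiplying $v$ by a positive function, we may therefore assume that it generates a flow $\Phi:\R\times M\to M$~\cite[Claim~2.5]{cg}.

We write $[x]$ for the orbit of $x$, viewed either as a subset of $M$ or as a point of the orbit space $X$. A \emph{segment} is a set $\Phi_{[a,b]}(x)$, with \emph{endpoints} $\Phi_a(x)$ and $\Phi_b(x)$. Subsets or paths $K_n$ in $M$ \emph{converge to} $p$ if each neighborhood of $p$ contains all but finitely many of them. A \emph{lift} of $g:Y\to X$ is a map $\wt g:Y\to M$ with $q\circ\wt g=g$.

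The quotient map $q$ is open. Hence $X$ is second countable, and:
\begin{equation}\label{open}
 \xi_n\to[x]\text{ in }X\quad\Longrightarrow\quad d(x,\xi_n)\to0.
\end{equation}
If $E\subset M$ is closed and invariant, then $q(E)$ is closed and $q|E:E\to q(E)$ is a quotient map. In particular, $q|Z$ is a homeomorphism onto a closed set. The closure of a point of $X$ is the image of the closure of the corresponding orbit.

\begin{definition}
The field $v$ is \emph{non-returning} if, for every $p\in M$, each sequence of segments with both endpoints converging to $p$ itself converges to $p$.
\end{definition}

A non-returning field has no nonconstant periodic orbit.

\begin{definition}
A \emph{Lyapunov function} for $v$ is a map $f:M\to\R$ that is strictly increasing along each nonconstant orbit. It \emph{controls} $v$ if, for every $p\in M$, each sequence of segments $\sigma_n$ with $d(p,\sigma_n)\to0$ and $\diam f(\sigma_n)\to0$ converges to $p$.
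\end{definition}

Since $f$ is monotone on segments, a controlled field is non-returning. A Lyapunov function is constant on the forward limit set of an orbit, and on the backward one. These sets are invariant, so they consist of zeros.

\begin{claim}\label{control}
A Lyapunov function $f$ controls $v$ in each of the following cases.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The set $Z\cap f^{-1}(c)$ is totally disconnected for every $c\in\R$.
\item The function $f$ is smooth, $v=\grad f$, and each $p\in Z$ has a neighborhood on which, for some $C>0$ and $0<\nu<1$:
\begin{equation}\label{loj}
 |\grad f|\geq C\,|f-f(p)|^{\nu}.
\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that control fails at $p$, and let $V$ be any sufficiently small compact ball about $p$. Passing to a subsequence and to subsegments, we get segments $\sigma_n\subset V$ with $\diam f(\sigma_n)\to0$, one endpoint converging to $p$, and the other in $\partial V$. We may assume that they converge in the Hausdorff metric to a continuum $K$. Then $K$ contains $p$, meets $\partial V$, and lies in $f^{-1}(f(p))$.

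As $v$ is bounded on $V$, the durations of the $\sigma_n$ exceed some $2\tau>0$. Let $z\in K$ be a limit of points $z_n\in\sigma_n$. For each $n$, one of $\Phi_{\pm\tau}(z_n)$ lies in $\sigma_n$, so one of $\Phi_{\pm\tau}(z)$ lies in $K$. It has the same value of $f$ as $z$, whence $z\in Z$. Thus $K\subset Z$, which contradicts (a).

In case (b), we now know that $p\in Z$, so we may take $V$ small enough for~\eqref{loj} to hold on it. Put $F:=\sign(f-f(p))\,|f-f(p)|^{1-\nu}$. Except at one point at most, the derivative of $F$ with respect to arc length along $\sigma_n$ is at least $(1-\nu)C$. As $\diam F(\sigma_n)\to0$, the lengths of the $\sigma_n$ tend to $0$. This is again a contradiction.
\end{proof}

The next claim uses a condition at a point $p$ that holds for every non-returning field:
\begin{equation}\label{star}
\parbox{0.82\textwidth}{If $x_n\to p$, $y_n\to p$, and $[x_n]=[y_n]$, then there are paths in $[x_n]$ from $x_n$ to $y_n$ that converge to $p$.}
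\end{equation}

\begin{claim}\label{slice}
If~\eqref{star} holds at $p\notin Z$, then some open $(m-1)$-disk $S$ through $p$, transverse to $v$, meets each orbit at most once. The restriction $q|S$ is a homeomorphism onto an open subset of $X$.
\end{claim}

\begin{proof}
Take a flow box $(-\e,\e)\times S_0$ about $p$. If no smaller disk works, then there are distinct $x_n,y_n\in S_0$ converging to $p$ with $[x_n]=[y_n]$. For large $n$, a path in $[x_n]$ joins them within the box. An orbit meets $S_0$ in a countable set, so the projection of this path to $S_0$ is constant. Thus $x_n=y_n$, a contradiction. Finally, $q|S$ is an open map by transversality.
\end{proof}

Suppose that $v$ is non-returning. Then $\Phi$ maps $\R\times S$ diffeomorphically onto an invariant open set. Hence, for $x,y\in M-Z$ on a common orbit, the unique time $t(x,y)$ with $\Phi_{t(x,y)}(x)=y$ depends continuously on $(x,y)$.

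\section{Main Results}\label{main_results}

\begin{theorem}\label{loc_contr}
Suppose that $f$ controls $v$ and that $f|Z$ is locally constant. Then $X$ is locally contractible: each open neighborhood $O$ of a point $[p]$ contains an open neighborhood $N$ that contracts to $[p]$ in $O$, keeping $[p]$ fixed.

Suppose also that $p$ has a basis of open neighborhoods in $f^{-1}(f(p))$ that strong deformation retract to $p$. Then $N$ may be chosen to strong deformation retract to $[p]$.
\end{theorem}

\begin{proof}
Let $c:=f(p)$, and choose a compact neighborhood $V$ of $p$ with $f=c$ on $Z\cap V$. For $x\in M$, let $\Gamma(x)$ be the set of points of $[x]$ at which the value of $f$ lies between $f(x)$ and $c$, inclusive. Each point of $\Gamma(x)$ is joined to $x$ by a segment on which $f$ varies by at most $|f(x)-c|$. So, by control:
\begin{equation}\label{gamma}
 x_n\to z\ \text{ and }\ f(z)=c\quad\Longrightarrow\quad\Gamma(x_n)\to z.
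\end{equation}
In particular, $p$ has an open neighborhood $W$ with $\Gamma(x)\subset V$ for all $x\in W$.

We define $r:q(W)\to f^{-1}(c)$ as follows. Let $x\in W$. If $[x]$ meets $f^{-1}(c)$, then $r([x])$ is the unique point of intersection. Otherwise $x\notin Z$, and $\Gamma(x)$ is a half-orbit in $V$. Any limit point $z$ of this half-orbit is a zero in $V$, so $f(z)=c$. Applying~\eqref{gamma} to points of the half-orbit tending to $z$, we see that the half-orbit converges to $z$. Put $r([x]):=z$. The direction of the half-orbit is determined by the sign of $f-c$ on $[x]$, so $r$ is well-defined. In both cases, $r(\xi)\in\ol{\Gamma(x')}$ for every $x'\in\xi$. Hence:
\begin{equation}\label{special}
 \text{every open subset of }X\text{ containing }q(r(\xi))\text{ contains }\xi.
\end{equation}

To see that $r$ is continuous, let $\xi_n\to\xi$ in $q(W)$ and put $z:=r(\xi)$. By~\eqref{special}, $\xi_n\to[z]$. By~\eqref{open}, there are $x_n\in\xi_n$ with $x_n\to z$. Now~\eqref{gamma} gives $r(\xi_n)\to z$.

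Define $H(\xi,t):=\xi$ for $0\le t<1$ and $H(\xi,1):=q(r(\xi))$. By~\eqref{special}, the preimage of an open set $U\subset X$ is:
\[
 \bigl((U\cap q(W))\times[0,1)\bigr)\cup\bigl((q\circ r)^{-1}(U)\times[0,1]\bigr).
\]
So $H$ is a homotopy, and it fixes $[p]$. Take an open coordinate ball $B\subset q^{-1}(O)$ about $p$ and put $N:=r^{-1}(B)$. Then $N\subset O$ by~\eqref{special}. The homotopy $H$, followed by the image of the radial contraction of $B$, contracts $N$ in $O$.

For the last assertion, replace $B$ by one of the given neighborhoods $L\subset W\cap q^{-1}(O)$. As $r\circ q$ is the identity on $L$, we have $q(L)\subset N=r^{-1}(L)$. So the whole contraction takes place in $N$.
\end{proof}

A space is \emph{perfectly normal} if each open subset has the form $\{u\neq0\}$ for some real-valued map $u$. Such spaces are normal, and we impose no further separation axiom. Metrizable spaces and CW complexes are examples.

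\begin{theorem}\label{lifting}
Suppose that $v$ is non-returning. Let $Y$ be perfectly normal, let $A\subset Y$ be closed, and let $g:Y\to X$ be a map. Then every lift $h$ of $g|A$ extends to a lift of $g$.
\end{theorem}

\begin{proof}
We begin with three reductions. On the closed set $g^{-1}(q(Z))$, the map $g$ has the unique lift $(q|Z)^{-1}\circ g$. Adding this set to $A$, we may assume that $g(Y-A)$ misses $q(Z)$. Adjoining an isolated point, we may assume that $A\neq\emptyset$.

Next, embed $M$ in a Euclidean space, and use Tietze's theorem to extend the coordinates of $h$ over $Y$. For each member $U$ of a countable basis of $X$, choose a real-valued map on $Y$ that is nonzero exactly on $g^{-1}(U)$. Choose one more that is nonzero exactly on $Y-A$. These countably many maps define a continuous pseudometric $\delta$ on $Y$, for which $A$ is closed and $g$ and $h$ are continuous. It suffices to find a lift that is continuous for $\delta$, so we give $Y$ the topology of $\delta$.

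For $y\in Y-A$, let $r(y):=\delta(y,A)>0$. Choose $a_y\in A$, and a point $x_y$ on the orbit $g(y)$, such that:
\[
 \delta(y,a_y)<2r(y)\quad\text{and}\quad d\bigl(h(a_y),x_y\bigr)<d\bigl(h(a_y),g(y)\bigr)+r(y).
\]
By Claim~\ref{slice}, $g$ has a lift $s_y$ on an open neighborhood $O_y$ of $y$, with $s_y(y)=x_y$. Shrink $O_y$ so that it lies within $r(y)/2$ of $y$, and so that $s_y(O_y)$ lies within $r(y)$ of $x_y$.

\begin{claim}\label{near}
If $z_n\in O_{y_n}$ and $z_n\to a\in A$, then $s_{y_n}(z_n)\to h(a)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{near}]
We have $r(y_n)\leq\delta(y_n,a)\leq r(y_n)/2+\delta(z_n,a)$. So $r(y_n)\to0$, and both $y_n$ and $a_{y_n}$ converge to $a$. Thus $h(a_{y_n})\to h(a)$, and $d(h(a),g(y_n))\to0$ by~\eqref{open}. It follows that $x_{y_n}\to h(a)$, and hence that $s_{y_n}(z_n)\to h(a)$.
\end{proof}

Take a locally finite partition of unity $\{\chi_y\}$ on $Y-A$ subordinate to $\{O_y\}$. We average the local lifts in the time parameter. For $z\in Y-A$, pick any $x\in g(z)$ and define:
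\[
 \wt g(z):=\Phi_{\tau}(x),\qquad\text{where}\quad\tau:=\sum_y\chi_y(z)\,t\bigl(x,s_y(z)\bigr).
\]
The result does not depend on $x$. Locally we may take $x=s_{y_0}(z)$ for a fixed $y_0$, so $\wt g$ is continuous on $Y-A$. Put $\wt g:=h$ on $A$.

For $z\in Y-A$, the point $\wt g(z)$ lies on a segment with endpoints $s_y(z)$ and $s_{y'}(z)$, where $z\in O_y\cap O_{y'}$. If $z$ tends to $a\in A$, then both endpoints tend to $h(a)$ by Claim~\ref{near}. As $v$ is non-returning, so does $\wt g(z)$. Hence $\wt g$ is continuous on $Y$.
\end{proof}

\begin{corollary}\label{fibration}
If $v$ is non-returning, then $q$ is a Serre fibration and a weak homotopy equivalence. Moreover, each open neighborhood $O$ of a point $[p]$ contains an open neighborhood $N$ such that every map $S^k\to N$ is null-homotopic in $O$. In particular, $X$ is semilocally simply-connected.
\end{corollary}

\begin{proof}
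For the first assertion, apply Theorem~\ref{lifting} to the pairs $(D^k\times[0,1],D^k\times\{0\})$ and $(D^k,S^{k-1})$. For the second, take a ball $B\subset q^{-1}(O)$ about $p$, and a connected open neighborhood $W$ of $p$ such that all segments with endpoints in $W$ lie in $B$. The union of these segments is the connected open set $U:=\Phi_{[0,\infty)}(W)\cap\Phi_{(-\infty,0]}(W)$. Each orbit lies in $U$ for an interval of times, so the orbit space of $v|U$ is $N:=q(U)$. By Theorem~\ref{lifting} for $v|U$, any map $S^k\to N$ lifts to $U\subset B$.
\end{proof}

\begin{corollary}\label{gradients}
The field $v$ is non-returning and $X$ is locally contractible in each of the following cases.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The field $v$ has a Lyapunov function $f$ and isolated zeros.
\item The field $v$ is the gradient, for any smooth metric, of a function $f$ that is real analytic or Morse--Bott.
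\end{enumerate}
In case \textnormal{(b)}, and in case \textnormal{(a)} when $f$ is Morse, each point of $X$ has a basis of open neighborhoods that strong deformation retract to it.
\end{corollary}

\begin{proof}
Case (a) is immediate from Claim~\ref{control} and Theorem~\ref{loc_contr}. In case (b), inequality~\eqref{loj} holds near each critical point. For analytic $f$ this is {\L}ojasiewicz's gradient inequality~\cite{loj65}. A Morse--Bott function is, up to a constant, a quadratic form in suitable local coordinates~\cite{bh}, so $\nu=1/2$ works. Inequality~\eqref{loj} also shows that $f|Z$ is locally constant. Finally, the level sets of $f$ are locally cones, by the same normal form in the Morse and Morse--Bott cases and by local triangulability~\cite{loj64} in the analytic case.
\end{proof}

The $f$-gradients studied in~\cite{cg} fall under case (a).

\begin{remark}\label{optimal}
Let $v$ be non-returning, and suppose that a nonconstant orbit $e$ has a zero $p$ in its closure. This happens for every $f$-gradient of a Morse function with a critical point. Then \emph{$q$ has the homotopy lifting property for a space $Y$ if and only if $Y$ is perfectly normal.} In particular, $q$ is not a Hurewicz fibration.

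Indeed, each open subset of $Y\times[0,1]$ is a countable union of open rectangles. So $Y\times[0,1]$ is perfectly normal if $Y$ is, and Theorem~\ref{lifting} applies. Conversely, let $U\subset Y$ be open. The function equal to $[p]$ on $(Y-U)\times\{1\}$ and to $e$ elsewhere is a homotopy starting at a constant map. If it has a lift $F$, then $y\mapsto d(F(y,1),p)$ is nonzero exactly on $U$.
\end{remark}

We turn to the converse of Corollary~\ref{fibration}.

\begin{theorem}\label{converse}
Let $v$ be any smooth vector field on $M$. Then $q$ is a Serre fibration if and only if $v$ is non-returning or $q$ is a locally trivial circle bundle. Consequently, $q$ is both a Serre fibration and a weak homotopy equivalence if and only if $v$ is non-returning.
\end{theorem}

\begin{proof}
Locally trivial bundles are Serre fibrations, and a circle bundle is never a weak homotopy equivalence. In view of Corollary~\ref{fibration}, it remains to assume that $q$ is a Serre fibration and to prove that one of the two alternatives holds.

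\begin{claim}\label{embedded}
Each orbit is a point, an embedded line, or an embedded circle. If $p_n\in[p]$ and $p_n\to p$, then $p_n=\Phi_{s_n}(p)$ for some $s_n\to0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{embedded}]
If two points of $X$ had the same neighborhoods, then every function from $[0,1]$ to this pair would be continuous. There would be $2^{\mathfrak c}$ paths in $X$, where $\mathfrak c$ is the cardinality of $\R$. This is impossible, because they all lift and $M$ contains only $\mathfrak c$ paths. So $X$ is $T_0$.

Now we use a theorem of Glimm~\cite[Thm.~1]{glimm}: if a second countable, locally compact group $G$ acts continuously on a second countable, locally compact Hausdorff space with $T_0$ orbit space, then each natural map $G/G_p\to Gp$ is a homeomorphism. For $G=\R$, this is the claim.
\end{proof}

\begin{claim}\label{two_lifts}
Let $\gamma_n$ and $\gamma_n'$ be paths converging to $p$, with $\gamma_n(0)=p$ and $q\circ\gamma_n=q\circ\gamma_n'$. Then $\gamma_n(1)$ and $\gamma_n'(1)$ are joined, within their orbit, by paths that converge to $p$.
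\end{claim}

\begin{proof}[Proof of Claim~\ref{two_lifts}]
By Claim~\ref{embedded}, $\gamma_n'(0)=\Phi_{s_n}(p)$ with $s_n\to0$. Replacing $\gamma_n'$ by $\Phi_{-s_n}\circ\gamma_n'$ moves $\gamma_n'(1)$ along segments converging to $p$, so we may assume that $\gamma_n'(0)=p$. With bars denoting reversal, form the infinite concatenations:
\[
 \beta:=\gamma_1\ol{\gamma_1}\,\gamma_2\ol{\gamma_2}\cdots\quad\text{and}\quad
 \beta':=\gamma_1'\ol{\gamma_1'}\,\gamma_2'\ol{\gamma_2'}\cdots
\]
on $[0,1]$, with $\beta(1)=\beta'(1)=p$. These are lifts of the same path. For a Serre fibration, a lift given on three sides of a square extends over the square. So the map $(s,u)\mapsto q(\beta(s))$ has a lift $F$ with $F(\cdot,0)=\beta$, $F(\cdot,1)=\beta'$, and $F(1,\cdot)=p$. Each path $F(s,\cdot)$ lies in one orbit, and these paths converge to $p$ as $s\to1$. The required paths are among them.
\end{proof}

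We now verify~\eqref{star} at an arbitrary point $p$. Given $x_n$ and $y_n$ as there, choose paths $b_n$ from $p$ to $x_n$ and $c_n$ from $p$ to $y_n$ that converge to $p$. As $[x_n]=[y_n]$, we may form the path:
\[
 \alpha:=(q\circ b_1)(q\circ\ol{c_1})(q\circ b_2)(q\circ\ol{c_2})\cdots,\qquad\alpha(1)=[p].
\]
Lift its reverse starting at $p$. This writes a lift of $\alpha$ as $b_1'\ol{c_1'}\,b_2'\ol{c_2'}\cdots$, where $b_n'$ and $c_n'$ lift $q\circ b_n$ and $q\circ c_n$, converge to $p$, and share their terminal point $z_n$. Claim~\ref{two_lifts} joins both $x_n$ and $y_n$ to $z_n$, which proves~\eqref{star}.

Suppose that $v$ has no nonconstant periodic orbit. By Claim~\ref{embedded}, a path in an orbit contains the segment between its endpoints. So~\eqref{star} says that $v$ is non-returning.

Suppose instead that some orbit is a circle. The fibers of a Serre fibration over a path-connected base are weakly homotopy equivalent, so all orbits are circles by Claim~\ref{embedded}. Fix $p$, with least period $T$, and take $S$ from Claim~\ref{slice}. By transversality, there is a smooth function $T(x)$ near $p$ in $S$ with $T(p)=T$ and $\Phi_{T(x)}(x)\in S$. The choice of $S$ forces $\Phi_{T(x)}(x)=x$.

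For $x$ near $p$, the least period of $x$ is $T(x)$. Otherwise, points tending to $p$ would have periods at most $T(x)/2$. These periods are bounded below in a flow box, so $p$ would have a period in $(0,T/2]$. Thus, after shrinking $S$, the map $(x,u)\mapsto\Phi_{uT(x)}(x)$ is a diffeomorphism from $S\times\R/\Z$ onto $q^{-1}(q(S))$. It trivializes $q$ over the open set $q(S)$.
\end{proof}

Our last theorem concerns what can happen when orbits do return. Let:
\[
 G:=\prod_{n\geq1}\Z\Big/\bigoplus_{n\geq1}\Z,
\]
which is an uncountable abelian group. Say that $X$ is \emph{wild} at $[p]$ if there is a homomorphism $\kappa:\pi_1(X,[p])\to G$ such that, for every neighborhood $O$ of $[p]$, each element of $G$ is the value of $\kappa$ on a loop in $O$.

In that case $X$ is not semilocally simply-connected, and $H_1(X;\Z)$ is uncountable. As $\pi_1(M,p)$ is countable, it does not surject onto $\pi_1(X,[p])$. A loop whose class lies outside the image is not homotopic rel endpoints to any path that lifts, since a lift could be closed up along the orbit $[p]$.

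\begin{theorem}\label{wild}
Each of the following classes contains a vector field whose orbit space is wild at some point.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Gradients of compactly supported smooth functions on any given Riemannian manifold of dimension $m\geq2$.
\item Any given homotopy class of nowhere zero vector fields on a manifold of dimension $m\geq3$.
\item Polynomial vector fields on $\R^m$, for any $m\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
All three parts rest on one criterion. The \emph{change} of a map to $\R/\Z$ along a path is the terminal value minus the initial value of a real lift.

\begin{claim}\label{criterion}
Let $A\subset M$ be compact and invariant, and let $\theta:A\to\R/\Z$ be a map. Let $T_1,T_2,\ldots$ be disjoint invariant open subsets of $M$ contained in $A$, and put $E:=A-\bigcup_nT_n$. Assume the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
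\item For some $c<1$, the change of $\theta$ along every segment in $E$ has absolute value at most $c$.
\item Each restriction $\theta|\ol{T_n}$ is the reduction mod $1$ of a map $\theta_n:\ol{T_n}\to\R$.
\item There is a point $p\in A$, lying in no $\ol{T_n}$, at which $A$ is locally path-connected. There are paths $o_n$, each within a single orbit in $T_n$, such that both endpoints of $o_n$ tend to $p$ and the change of $\theta$ along $o_n$ tends to $1$.
\end{enumerate}
Then $X$ is wild at $[p]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{criterion}]
The homomorphism $\kappa$ will count how often a loop uses the shortcuts $o_n$. We construct it in four steps.

\emph{Step 1: a covering of $q(E)$.}
The set $E$ is closed and invariant, and it contains each frontier $\partial T_n$. Let:
\[
 \wt E:=\{(x,s)\in E\times\R\mid\theta(x)=s\bmod1\}.
\]
The flow lifts to this covering of $E$ and commutes with the action of $\Z$ on $s$. Let $Q$ be the orbit space of the lifted flow, so $Q/\Z=q(E)$. By (i), the image in $Q$ of any set $\{|s-s_0|<(1-c)/2\}$ is disjoint from its nontrivial translates. These images are open and cover $Q$. Hence $Q\to q(E)$ is a principal $\Z$-bundle. The map $x\mapsto(x,\theta_n(x))$ on $\partial T_n$ commutes with the flows, so it induces a section of this bundle over $q(\partial T_n)$.

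\emph{Step 2: circle-valued maps.}
Let $K$ be a compact metric space and $g:K\to X$ a map. Define:
\[
 K_E:=g^{-1}(q(E)),\qquad K_n:=g^{-1}(q(T_n)),\qquad L_n:=g^{-1}\bigl(q(\ol{T_n})\bigr).
\]
The set $K_n$ is open, the sets $K_E$ and $L_n$ are closed, and $L_n-K_n=L_n\cap K_E$. The closed sets $g^{-1}(q(A-\bigcup_{j<n}T_j))$ contain $L_n$ and decrease to $K_E$. So, by compactness:
\begin{equation}\label{shrink}
 \text{each neighborhood of }K_E\text{ contains }L_n\text{ for all large }n.
\end{equation}

Let $P\to K_E$ be the pullback of $Q$. An \emph{angle} is a $\Z$-equivariant map $a:P\to\R$. Angles exist by a partition of unity, and any two differ by a real-valued map on $K_E$. An angle induces a map $\Theta:K_E\to\R/\Z$. Composing it with the section from Step 1 gives a map $\ell_n:L_n-K_n\to\R$ whose reduction mod $1$ is $\Theta$.

Extend $\Theta$ over a neighborhood of $K_E$, and extend $\ell_n$ over $L_n$. For large $n$, \eqref{shrink} allows us to define $u_n:K\to\R/\Z$ by:
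\[
 u_n:=\ell_n-\Theta\ \text{ on }L_n,\qquad u_n:=0\ \text{ on }K-K_n.
\]
These two closed sets cover $K$, and the formulas agree on their intersection. So $u_n$ is continuous.

\emph{Step 3: the homomorphism.}
We show that any two sets of choices give maps $u_n$ and $u_n'$ that are homotopic rel $K-K_n$ for all large $n$. If the angles differ by $\eta:K_E\to\R$, extend $\eta$ over $K$ and add it to the angle, to $\Theta$, and to every $\ell_n$. This does not alter $u_n$, so we may assume that the angles are equal. Then $\Theta'-\Theta$ vanishes on $K_E$. On a neighborhood of $K_E$, it is therefore the reduction of a real-valued map $\mu$ that vanishes on $K_E$. By~\eqref{shrink}, for large $n$ the difference $u_n'-u_n$ is the reduction of the real-valued map equal to $\ell_n'-\ell_n-\mu$ on $L_n$ and to $0$ off $K_n$. Scaling this map gives the homotopy.

Let $\alpha:[0,1]\to X$ be a loop at $[p]$. Since $p\notin T_n$, the associated $u_n$ is a loop at $0$. By the previous paragraph, the class:
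\[
 \kappa(\alpha):=(\deg u_n)_n\in G
\]
is well-defined. Now let $g$ be a map of a $2$-simplex to $X$ sending the vertices to $[p]$. Choices for $g$ restrict to choices for its three edges. For large $n$, the map $u_n$ is defined on the whole simplex, so the alternating sum of its degrees on the edges is zero. Thus $\kappa$ is invariant under homotopy and additive under concatenation.

\emph{Step 4: small loops.}
Fix integers $k_n$ and a neighborhood $O$ of $[p]$. For $n\geq n_0$, close up $o_n$ to a loop $\lambda_n$ at $p$ by adding two paths in $A$, chosen so that the added paths converge to $p$. Take $n_0$ so large that they lie in $q^{-1}(O)$, and that the change of $\theta$ along $o_n$ differs from $1$ by less than $1/2$. Let $\lambda:[0,1)\to A$ be the concatenation of the loops $\lambda_n^{k_n}$ for $n\geq n_0$, and put $\lambda(1):=p$.

Let $D\subset[0,1]$ be the complement of the open intervals on which $\lambda$ traverses some $o_n$ or its reverse. The restriction $\lambda|D$ is continuous, even at $1$, and $q\circ\lambda$ is constant on the closure of each omitted interval. Hence $\alpha:=q\circ\lambda$ is a continuous loop in $O$.

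For this loop $K_E\subset D$, so $\lambda|K_E$ is a lift of $\alpha|K_E$. It identifies $P$ with the pullback of $\wt E$. The coordinate $s$ is then an angle, for which $\Theta=\theta\circ\lambda$ and $\ell_n=\theta_n\circ\lambda$. As $1\notin L_n$, the latter formula extends $\ell_n$ continuously over $L_n$. Extend $\Theta$ by $\theta\circ\lambda$ on $D$, and across each omitted interval by the shortest arc between its end values. This extension is continuous on $[0,1]$.

The resulting $u_n$ vanishes except on the $|k_n|$ intervals where $\lambda$ traverses $o_n$ or its reverse. On each of these, its degree is $\sign k_n$. Thus $\kappa(\alpha)$ is the class of $(k_n)$.
\end{proof}

\begin{case}\label{case_grad}
Part \textnormal{(a)} of Theorem~\ref{wild} holds.
\end{case}

\begin{proof}[Proof of Case~\ref{case_grad}]
Embed $A=\R/\Z\times D^{m-1}$ in $M$. Let $\theta$ be the first coordinate and $p:=(0,0)$. Choose disjoint closed balls $B_n\subset\Int D^{m-1}-\{0\}$ that converge to $0$, with centers $b_n$. With $\delta_n:=1/(n+4)$, put:
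\[
 T_n:=(\delta_n,1-\delta_n)\times\Int B_n\quad\text{and}\quad o_n:=[2\delta_n,1-2\delta_n]\times\{b_n\}.
\]
Choose a smooth function $f_n$ with compact support in $T_n$ whose gradient along $o_n$ is nonzero and tangent to $o_n$. For instance, compose the real coordinate $\theta$ with nearest point projection to the circle $\R/\Z\times\{b_n\}$, and cut off away from $o_n$.

If $\e_n>0$ tends to $0$ fast enough, then $f:=\sum\e_nf_n$ converges with all derivatives. Its gradient equals $\e_n\grad f_n$ on $T_n$ and vanishes outside $\bigcup T_n$. Hence $A$ and each $T_n$ are invariant, $E\subset Z$, and $o_n$ is a segment. Claim~\ref{criterion} applies with $c=0$.
\end{proof}

\begin{case}\label{case_nonzero}
Part \textnormal{(b)} of Theorem~\ref{wild} holds.
\end{case}

\begin{proof}[Proof of Case~\ref{case_nonzero}]
Embed $D^{m-1}\times\R/\Z$ in a coordinate chart, and call the last coordinate $s$. As $S^{m-1}$ is simply-connected, the given homotopy class contains a field equal to $\partial/\partial s$ on this solid torus.

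Let $v_0$ be the field of Case~\ref{case_grad} on $\Int D^{m-1}$. The time it takes to traverse $o_n$ is inversely proportional to $\e_n$. Decreasing each $\e_n$, we arrange that this time is an integer. Now replace $\partial/\partial s$ by $\partial/\partial s+v_0$, which does not alter the homotopy class. The sets $A\times\R/\Z$ and $T_n\times\R/\Z$ are invariant, and $\theta$ is constant on each orbit in $E\times\R/\Z$. The segment over $o_n$ that starts at $s=0$ also ends at $s=0$. So Claim~\ref{criterion} applies at the point $(p,0)$.
\end{proof}

\begin{case}\label{case_poly}
Part \textnormal{(c)} of Theorem~\ref{wild} holds.
\end{case}

\begin{proof}[Proof of Case~\ref{case_poly}]
We first work on the sphere $\{(z,w)\in\C^2\mid|z|^2+|w|^2=2\}$. Define:
\begin{equation}\label{poly}
\begin{gathered}
 \rho:=|z|^2-1,\qquad k:=(\re z)^2+\rho^2\re w,\\
 v(z,w):=(\re z-1)\,k\cdot(i\rho z,\,iw).
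\end{gathered}
\end{equation}
This field is tangent to the sphere and preserves $\rho$. On $A:=\{0\leq\rho\leq1/3\}$, write $z=\sqrt{1+\rho}\,e^{i\varphi}$ and $w=\sqrt{1-\rho}\,e^{i\psi}$. On a torus where $\rho>0$ is constant, the orbits run along the curves $\psi=\varphi/\rho+\text{const}$, which are cut by the zeros of $(\re z-1)k$. Put:
\[
 \theta:=\frac{\varphi}{2\pi},\qquad p:=(1,1),\qquad
 T_n:=\left\{\frac1{4n+3}<\rho<\frac1{4n-1},\ \re z<1\right\}.
\]
Each $T_n$ is invariant, since $v$ vanishes where $\re z=1$. On $\ol{T_n}$ we have $\rho>0$ and $\re z\leq1$, so $\varphi\notin2\pi\Z$. This gives condition (ii) of Claim~\ref{criterion}, and shows that $p\notin\ol{T_n}$.

We check (i) with $c=3/4$. Consider a nonconstant segment in $E$. If $\rho=0$, then $\varphi$ is constant on it. If $\re z>1$, then $|\varphi|<\pi/2$ on it. Otherwise $\re z<1$ and $1/\rho$ is an odd integer, and we may take $0<\varphi<2\pi$ along the segment. If $\theta$ changed by more than $3/4$, then $\varphi$ would take all values in $[\pi/2,3\pi/2]$. The values of $\psi$ at $\varphi=\pi/2$ and $\varphi=3\pi/2$ differ by an odd multiple of $\pi$. So $k=\rho^2\re w\leq0$ at one of these two points, whereas $k>0$ at $\varphi=\pi$. The segment would then contain a zero of $v$, which is impossible.

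For (iii), let $\rho=1/(4n)$ and consider the curve $\psi=4n\varphi$. Write $\varphi=\varphi_0+\rho s$ with $\varphi_0\in\pi/2+\pi\Z$ and $|\rho s|\leq\pi/2$. Then $\psi\equiv s\pmod{2\pi}$, so on this curve:
\[
 k=(1+\rho)\sin^2(\rho s)+\rho^2\sqrt{1-\rho}\,\cos s.
\]
This is positive if $|s|<\pi/2$. It is also positive if $|s|\geq\pi/2$, because then $|\sin(\rho s)|\geq2\rho|s|/\pi\geq\rho$. Thus the part of the curve with $\re z<1$, namely:
\[
 \arctan\sqrt\rho<\varphi<2\pi-\arctan\sqrt\rho,
\]
is a single orbit in $T_n$. Let $\varphi_n$ be the least multiple of $\pi/(2n)$ exceeding $\arctan\sqrt\rho$, and let $o_n$ run along this orbit from $\varphi=\varphi_n$ to $\varphi=2\pi-\varphi_n$. At both endpoints $\psi\in2\pi\Z$, and $\varphi_n\to0$. So the endpoints tend to $p$, and the change of $\theta$ tends to $1$. As $A$ is a manifold with boundary, (iii) holds.

Now project stereographically from $(0,\sqrt2)\notin A$. The field~\eqref{poly} becomes a rational field on $\R^3$ whose denominators are powers of $2+|x|^2$. Multiplying by such a power gives a polynomial field with the same orbits, and Claim~\ref{criterion} applies to it. For $m>3$, take the product with the zero field on $\R^{m-3}$. The orbit space becomes $X\times\R^{m-3}$, which is again wild.
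\end{proof}

This proves Theorem~\ref{wild}.
\end{proof}

\section{Examples and Questions}\label{examples}

\begin{example}\label{dim_one}
The bound $m\geq2$ in Theorem~\ref{wild}(a) is sharp. For any field on $\R$, the maps $x\mapsto\max(-a,\min(x,a))$, where $0\leq a\leq\infty$, send orbits into orbits and so induce a contraction of $X$. A field on $S^1$ with at least two zeros is non-returning. One with fewer zeros has a contractible orbit space with at most two points. Hence the conjecture of Calcut and Gompf holds in dimension one and in no higher dimension.
\end{example}

\begin{example}\label{hat}
Calcut and Gompf asked whether the analogue of Conner's conjecture holds for gradients of Morse functions on Euclidean space, that is, whether $X$ must be contractible~\cite[\S1]{cg}. It does for $m=1$, by Example~\ref{dim_one}. For $m\geq2$, let $v$ be the Euclidean gradient of:
\[
 f(x):=(x_1^2+x_2^2-1)^2+x_1+x_3^2+\cdots+x_m^2.
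\]
The critical points lie on the $x_1$-axis, at the roots $t_1<t_2<t_3$ of $4t^3-4t+1$. They are nondegenerate, of indices $0$, $2$, and $1$ respectively, and the value of $f$ at the third is less than at the second. Call the first $a$ and the third $b$.

Exactly two nonconstant orbits $e_1$ and $e_2$ converge to $b$ in forward time. As $\{f\leq f(b)\}$ is compact, both converge to $a$ in backward time. They are thus the only orbits with both $a$ and $b$ in their closures. They cross a small level sphere about $a$ at distinct points, and no orbit crosses that sphere twice. So they have disjoint open neighborhoods $O_1,O_2\subset X$.

We show that \emph{the inclusion of $P:=\{a,b,e_1,e_2\}$ in $X$ is homotopic to no other map.} Let $H_t:P\to X$ be a homotopy, and let $J$ be the set of times at which $H_t$ is the inclusion. By continuity, $H_t(a)$ and $H_t(b)$ always lie in the closure of $H_t(e_i)$, for $i=1,2$.

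For $t$ near a point of $J$, we have $H_t(e_i)\in O_i$, so $H_t(e_1)\neq H_t(e_2)$. The closures of distinct orbits meet only in zeros, so $H_t(a)$ and $H_t(b)$ are zeros. As the zeros $a$ and $b$ are isolated, $H_t(a)=a$ and $H_t(b)=b$ for $t$ close enough. This forces $H_t(e_i)=e_i$. Hence $J$ is open.

If $t\in\ol J$, then $H_t(\xi)$ lies in the closure of $\xi$ for every $\xi\in P$. So $H_t$ fixes $a$ and $b$. Further, $H_t(e_i)$ lies in $\{e_i,a,b\}$ and has both $a$ and $b$ in its closure, so it equals $e_i$. Hence $J$ is closed, and the assertion follows.

Thus $X$ is not contractible, although all of its homotopy groups vanish.
\end{example}

\begin{example}
Theorem~\ref{loc_contr} fails if $f|Z$ is not assumed to be locally constant. Let $m\geq2$, and take $f$ from Example~\ref{hat}. Choose a Morse function $g$ on $\R^m$ that equals $x_m$ outside a compact subset of the open unit ball, and that equals $f(Rx)$ near $\{x\mid f(Rx)\leq f(b)\}$ for some large $R$.

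Take disjoint closed balls in $\R^m-\{0\}$ converging to $0$, with centers $c_n$ and radii $r_n$. Define $F(x):=(c_n)_m+r_n\,g((x-c_n)/r_n)$ on the $n$th ball, and $F(x):=x_m$ elsewhere. Then $F$ is continuous, and it is smooth away from $0$. Multiply $\grad F$ by a positive function on $\R^m-\{0\}$ that decays fast enough for the product to extend to a smooth field $v$ with $v(0)=0$.

The zero set of $v$ is countable, so $F$ controls $v$ by Claim~\ref{control}, and Corollary~\ref{fibration} applies. However, every neighborhood of $[0]$ contains a copy of the set $P$ from Example~\ref{hat}. The argument given there shows that no such neighborhood is contractible in $X$.
\end{example}

\begin{remark}
Let $v_0$ be the field of Case~\ref{case_grad} on a closed manifold $N$, with integer traversal times. As in Case~\ref{case_nonzero}, the field $\partial/\partial s+v_0$ on $N\times\R/\Z$ has a wild orbit space. It is a generalized gradient of the projection to $\R/\Z$, which has no critical points. So the results of~\cite{cg} do not carry over to arbitrary gradients of circle-valued Morse functions (cf.~\cite[Question~4.7]{cg}). We do not address the cellular gradients mentioned there.
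\end{remark}

\begin{question}
Is the orbit space of every polynomial vector field on $\R^2$ locally contractible? Theorem~\ref{wild}(c) and Example~\ref{dim_one} leave only this dimension undecided for semilocal simple connectivity of polynomial orbit spaces.
\end{question}

\begin{question}
The fields in Theorem~\ref{wild} are highly degenerate. Is the orbit space of a $C^r$-generic vector field on a closed manifold semilocally simply-connected?
\end{question}

\end{document}
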